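# Barbe's formula to all orders and in proportional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe found the leading term of $\int_A e^{-I}$ for a set $A$ that moves to infinity and has a dominating manifold. His theorem is for fixed dimension and has no rate. We prove a nonasymptotic version to all orders, with constants independent of the order, the ambient dimension and the dimension of the dominating manifold. Let $\lambda$ be the large parameter and $n\le d$ an effective dimension. For analytic data, the corrected formula has relative error $O(e^{-c\lambda})$ throughout the range $n\le c\lambda$. We also find the range of validity for $C^q$ and Gevrey data, and show that all three ranges are optimal up to constants.

## 1. Introduction

Let $I$ be strictly convex on $\mathbb R^d$, with $d$ fixed. Let $A$ move to infinity and have a $k$-dimensional dominating manifold $\mathcal D_A$. Under thirteen conditions, Barbe's main theorem [B, Theorem 5.1] states that

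$$\int_Ae^{-I}\sim e^{-\inf_AI}\,(2\pi)^{(d-k-1)/2}\int_{\mathcal D_A}\frac{e^{-\tau_A}}{|\nabla I|^{(d-k+1)/2}(\det G_A)^{1/2}}. \tag{1}$$

Here $\tau_A$ measures the excess of $I$ over $\inf_AI$ on $\partial A$, and $G_A$ is the curvature of $\partial A$ relative to the level set of $I$. In the notes to his Chapter 5, Barbe asks for higher-order terms and explicit bounds. In §11.2 and §12.2 he warns that accuracy deteriorates with the dimension.

### Best previous results

In fixed dimension, Hashorva, Korshunov and Piterbarg [HKP] obtained expansions for Gaussian chaos, and Łapiński [Ł] obtained error bounds at a boundary minimum. Ievlev [Ie] treats stratified minimum sets.

In growing dimension, the strongest results I know of concern a single minimising point.

- **Boundary minimum, as in (1).** Katsevich and Katsevich [KK1], building on [K], prove an expansion with relative remainder $O((d^2/\lambda)^L)$ for fixed $L$. It generically requires $d^2\ll\lambda$, and they show that this is necessary for the leading term to be accurate.
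- **Interior minimum.** In [KK2] they expand the logarithm of the integral for fixed $L$. The remainder is $O(d^{L+1}/\lambda^L)$, with extra logarithms when $d\lesssim\log\lambda$. This covers $d=o(\lambda^{L/(L+1)})$. They regard $d=o(\lambda)$, the "concentration threshold", as the limit for expansions in derivatives at the minimiser.
- **Effective dimension.** Spokoiny [Sp] justifies the leading Gaussian approximation at an interior minimum when $n^3\ll\lambda$, where $n$ is an effective dimension.

### What is new

Theorem 1 treats a boundary minimum along a manifold of any dimension. Its remainder is

$$\big(C(n+L)\big)^{L+1}\lambda^{-L},$$

with one constant $C$ for all $L$, $k$ and $d$. Optimising the order gives the following.

| Regularity | Range of validity | Relative error |
|---|---|---|
| $C^q$, $q\ge3$ | $n=o(\lambda^{1-2/q})$ | $O(\lambda(n/\lambda)^{q/2})$ |
| Gevrey of order $s>1$ | $n\le c\lambda/(\log\lambda)^{2s-2}$ | $O(1/\lambda)$ |
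| Analytic | $n\le c\lambda$ | $O(e^{-c\lambda})$ |

The last row passes the concentration threshold. To my knowledge, the last two rows are new even for a single interior minimum. Proposition 3 shows that no formula based on Taylor coefficients has a larger range, up to constants. Neither convexity nor homogeneity of $I$ is assumed.

The key estimate is that, on the *complex* unit ball of $\mathbb C^N$, the Laplacian has norm $O(j(N+j))$ on homogeneous polynomials of degree $j$. The obvious real bound is $Nj^2$, which is too weak when $N$ is proportional to $\lambda$.

Several ideas are borrowed. Expanding the logarithm comes from [SM, KK2], and effective dimension from [Sp]. Solving an integration-by-parts identity perturbatively is familiar from Stein's method [Ba] and Schwinger–Dyson equations [GM]. Dimension-free Cauchy estimates for holomorphic phases, in $\ell^\infty$ norms, appear in [Sj].

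## 2. Results

Throughout, $|z|$ is the Euclidean or Hermitian norm, and the dot product is bilinear. Derivatives are measured in the multilinear operator norm. A real $j$-linear form of norm $1$ is bounded by $2^{j/2}$ on complex unit vectors.

### Geometry

Let $I:\mathbb R^d\to\mathbb R$ and $A\subset\mathbb R^d$ be Borel. Let $D\subset\partial A$ be a $k$-dimensional $C^2$ submanifold, and put $m=d-k-1$. Near $D$, assume that $I$ is $C^2$ and that $A$ is the closed region on one side of a $C^2$ hypersurface. For $p\in D$ we write:

- $\nu_p$ for the unit normal pointing into $A$;
- $E_p=T_p\partial A\ominus T_pD$, so that $N_p=E_p\oplus\mathbb R\nu_p$ is the normal space of $D$;
- $S_p(\xi)$ for the shape operator of $D$ in the direction $\xi\in N_p$;
- $\mathrm{II}_p$ for the Hessian of $\partial A$, viewed as a graph over $T_p\partial A$ in the direction $\nu_p$.

We assume that $D$ is *dominating*: for every $p\in D$,

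$$\nabla I(p)\perp E_p,\qquad a_p:=\nabla I(p)\cdot\nu_p>0,\qquad G_p:=\big(a_p^{-1}\nabla^2I(p)+\mathrm{II}_p\big)\big|_{E_p}>0 .$$

As in [B], $I$ need not be constant on $D$. Set

$$w_0(p)=\frac{(2\pi)^{m/2}\,e^{-I(p)}}{a_p^{1+m/2}\sqrt{\det G_p}} .$$

If $I=\inf_AI$ on $D$, then $\int_Dw_0$ is exactly the right side of (1). In general, $e^{-I(p)}$ plays the role of $e^{-\inf_A I-\tau_A}$.

Let $\mathrm{pr}:A\to D$ be Borel, with $x-\mathrm{pr}(x)\in N_{\mathrm{pr}(x)}$. A nearest-point map will do if $D$ is compact without boundary. The area formula, with Weyl's tube Jacobian [W], gives

$$\int_Ae^{-I}=\int_Dw(p)\,dp,\qquad w(p)=\int_{\mathrm{pr}^{-1}(p)-p}e^{-I(p+\xi)}\,|\det(1-S_p(\xi))|\,d\xi. \tag{2}$$

One can also apply what follows to a part of $A$ near $D$ and bound the rest separately, as in Barbe's condition (5.4).

### Hypotheses

Let $q\ge3$ be an integer, $\eta\ge0$ and $K\ge1$. Let $f$ be a Borel function on a real unit ball, $C^2$ near $0$. Call $f$ **$(q,\eta,K)$-regular** if there is a holomorphic $\tilde f$ on the complex unit ball, real at real points and with the same second-order Taylor polynomial at $0$, such that

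$$|\tilde f|\le K,\qquad |f(x)-\tilde f(x)|\le K|x|^q+\eta|x|^2\quad(x\text{ real}).$$

For smooth $f$ one takes a Taylor polynomial. The parameter $\eta$ serves only to include $C^2$ data.

Fix $p\in D$. Choose $\lambda>0$, $n\ge1$, a linear isomorphism $B:\mathbb R^m\to E_p$ and a symmetric matrix $Q\ge0$. For $v=(y,t)\in\mathbb R^m\times\mathbb R$, define $\Lambda$, $F$ and $\Omega$ by

$$\Lambda v=By+\frac{\lambda t}{a_p}\nu_p,\qquad I(p+\Lambda v)=I(p)+\lambda\Big(F(v)+\tfrac12Qy\cdot y\Big),\qquad p+\Lambda\Omega=\mathrm{pr}^{-1}(p).$$

Thus $F(v)=t+O(|v|^2)$. The hypotheses at $p$ are as follows.

- **(H1)** There is a function $\varphi$ on the unit ball of $\mathbb R^m$ such that, for $|v|<1$, the conditions $p+\Lambda v\in A$, $v\in\Omega$ and $t\ge\varphi(y)$ are equivalent.
- **(H2)** $S_p(\Lambda v)$ has operator norm at most $K|v|$ and trace norm at most $Kn|v|$. Also $\operatorname{tr}(1+Q)^{-1}\le n$.
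- **(H3)** $F(v)\ge K^{-1}\min(|v|^2,|v|)$ on $\Omega$.
- **(H4)** $F$ and $\varphi$ are $(q,\eta,K)$-regular.

The *basic choice* is $B=\rho\times$ an isometry, $\lambda=\rho a_p$, $Q=0$ and $n=d$, where $\rho$ is a length on which the data are smooth. Then (H2) is just a curvature bound on $D$. For $I=|x|^2/2$ and $A=TA_1$, it gives $\lambda\asymp T^2$. A nonzero $Q$ splits off stiff directions, which then contribute little to $n$.

### Statements

**Theorem 1.** *For each $K\ge1$ there are $c,C>0$, depending only on $K$, with the following property. Suppose that (H1)–(H4) hold at $p$, that $n+q\le c\lambda$, and that $\eta\le c$. Then*

$$w(p)=w_0(p)\exp\Big(\sum_{1\le j<q/2-1}\beta_j(p)+\mathcal E_q(p)\Big),$$

*where $\beta_j=b_j\lambda^{-j}$ is given by (9) below, and*

$$|\beta_j(p)|\le\lambda\Big(\frac{C(n+j)}\lambda\Big)^{j+1},\qquad |\mathcal E_q(p)|\le\lambda\Big(\frac{C(n+q)}\lambda\Big)^{q/2}+C\eta n. \tag{3}$$

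*If $\eta=0$, then $\beta_j(p)$ is the classical coefficient of $\mu^{-j}$ in the expansion of $\log(w/w_0)$ for the phase $\mu I$ as $\mu\to\infty$. It is determined by $S_p$ and by the Taylor coefficients of $I$ and $\partial A$ on $p+N_p$ up to order $2j+2$. In particular, it does not depend on the choice of $\lambda,B,Q,q$.*

If the hypotheses hold at every $p\in D$, then (2) gives the improved form of (1):

$$\int_Ae^{-I}=e^{\mathcal E}\int_Dw_0(p)\exp\Big(\sum_{1\le j<q/2-1}\beta_j(p)\Big)dp,\qquad|\mathcal E|\le\sup_D|\mathcal E_q|.$$

The remainder quoted in the introduction is the case $q=2L+2$, $\eta=0$.

**Corollary 2.** *Assume (H1)–(H3). In each case below, the derivative bounds are required on the unit ball, for both $f=F$ and $f=\varphi$.*

*(a) Suppose $f\in C^2$ and $\|\nabla^2f\|\le K$. Suppose also that $\|\nabla^2f(x)-\nabla^2f(0)\|\le\omega$ for $|x|<\theta$, where $0<\theta\le1$. If $\omega\le c$ and $n\le c\theta^2\lambda$, then*
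$$|\log(w/w_0)|\le C\Big(n\omega+\frac{n^2}{\theta^2\lambda}\Big).$$

*(b) Suppose $\|\nabla^jf\|\le K$ for $2\le j\le q$. If $n\le c\lambda$, then $|\mathcal E_q|\le C\lambda(n/\lambda)^{q/2}$.*

*(c) Suppose $\|\nabla^jf\|\le K^jj!^s$ for all $j\ge2$, where $s\ge1$. Then $|\mathcal E_q|\le\lambda e^{-q}$ for every $q\ge3$ with $(n+q)q^{2s-2}\le c\lambda$.*

*The constants depend only on $K$, and additionally on $q$ in (b) and on $s$ in (c).*

For large $\lambda$, the last two rows of the table follow from (c). Take $q=\lceil2\log\lambda\rceil$ if $s>1$, and $q=\lfloor c\lambda/2\rfloor$ if $s=1$.

**Proposition 3 (optimality).** *Let $n=d\ge2$ and $\lambda\ge2$. In each case below there are two problems with $D$ a point. Both satisfy (H1)–(H3) and the indicated derivative bounds, with $K$ independent of $d$ and $\lambda$. They have the same set $A$ and the same Taylor series of $I$ at $D$. Yet their integrals have ratio at most $1-\delta$, where:*

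1. *under the bounds of (b), $\delta=c_q\min\{1,\lambda(d/\lambda)^{q/2}\}$ if $d\le\lambda$;*
2. *under the bounds of (c) with $s>1$, $\delta=1/20$ if $d-1\ge2\lambda/(\log\lambda)^{2s-2}$;*
3. *under the bounds of (c) with $s=1$, $\delta=e^{-C\lambda}$ for all $d$, and $\delta=1/20$ if $d-1\ge8\lambda$.*

*The bound on $\beta_j$ in (3) is also attained for every $j$ and $d\ge2$, up to the value of $C$.*

## 3. The local expansion

The following result is the core of the paper. For fixed $q$, $\Sigma=\mathrm{Id}$ and bounded $h$, it is essentially the local estimate of [KK2].

**Theorem 4.** *Let $M,n\ge1$. Let $\gamma=\mathcal N(0,\Sigma/\lambda)$ on $\mathbb R^N$, where $\Sigma>0$, $\|\Sigma\|\le M$ and $\operatorname{tr}\Sigma\le Mn$. Let $V,h$ be holomorphic on $\{|z|<1/M\}$ and real at real points, with*

$$|V|\le M,\qquad V(z)=O(|z|^3),\qquad|h|\le Mn,\qquad h(0)=0 .$$

*Let $U$ be Borel on the real ball of radius $1/M$, with*

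$$|U-\lambda V+h|\le\lambda\big((M|x|)^q+M\eta|x|^2\big). \tag{4}$$

*There are $r,c,C>0$ depending only on $M$, and numbers $b_j=b_j(\Sigma,V,h)$ with $|b_j|\le(C(n+j))^{j+1}$, such that the following holds. If $n+q\le c\lambda$ and $\eta\le c$, then $Z=\int_{|x|<r}e^{-U}d\gamma$ satisfies $Z\ge e^{-3n}$ and*

$$\Big|\log Z-\sum_{1\le j<q/2-1}b_j\lambda^{-j}\Big|\le\lambda\Big(\frac{C(n+q)}\lambda\Big)^{q/2}+C\eta n .$$

*The number $b_j$ involves only Taylor coefficients of $V$ and $h$ of order at most $2j+2$.*

Errors of size $Ce^{-c\lambda}$ can always be absorbed into this bound, because $e^{-c\lambda}\le(q/(2c\lambda))^{q/2}$.

### Two lemmas

For a homogeneous polynomial $P$, put $\|P\|=\max\{|P(z)|:z\in\mathbb C^N,\ |z|=1\}$. Write $\Delta_\Sigma P=\operatorname{tr}(\Sigma\nabla^2P)$.

**Lemma 5.** *If $P$ and $R$ are homogeneous of degrees $j\ge1$ and $i\ge1$, then*

$$\|\Sigma\nabla R\cdot\nabla P\|\le9Mij\,\|R\|\,\|P\|,\qquad\|\Delta_\Sigma P\|\le9Mj(n+j)\,\|P\|.$$

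*Proof.* Fix $|z|=1$. Cauchy's inequality on discs of radius $1/j$ gives

$$|\nabla P(z)|\le j(1+1/j)^j\|P\|\le3j\|P\|. \tag{5}$$

This proves the first bound.

For the second, diagonalise $\Sigma$ by a real rotation, which preserves all the norms. For each coordinate $a$, define $\rho_a>0$ by $\rho_a^{-2}=j+j^2|z_a|^2$. If $\sigma\in\mathbb C$ and $|\sigma|=\rho_a$, then

$$|z+\sigma e_a|^2\le1+2\rho_a|z_a|+\rho_a^2\le1+3/j .$$

Hence $|P(z+\sigma e_a)|\le e^{3/2}\|P\|$. Cauchy's inequality gives

$$|\partial_a^2P(z)|\le2e^{3/2}\rho_a^{-2}\|P\|\le9(j+j^2|z_a|^2)\|P\|.$$

Multiply by $\Sigma_{aa}$ and sum over $a$, using $\sum_a|z_a|^2=1$. ∎

Fix $r=r(M)\in(0,1/M)$ so small that

$$\sum_{i\ge3}iM^{i+1}r^i\le\frac{r^2}{72M},\qquad\sum_{i\ge1}iM^{i+1}r^i\le\frac12 . \tag{6}$$

Put

$$\varepsilon_0=\frac{r^2}{36M(n+q)},\qquad Y(x)=\frac{\lambda|x|^2}{8M}.$$

By taking $c$ small, we may assume $1/\lambda\le\varepsilon_0$. Let $\chi$ be a smooth cutoff supported in $\{|x|<r\}$, with $0\le\chi\le1$, $\chi=1$ on $\{|x|\le r/2\}$ and $|\nabla\chi|\le4/r$.

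**Lemma 6.** *Suppose $|U'|\le Y+n$ on $\{|x|<r\}$. Let $Z'=\int\chi e^{-U'}d\gamma$, and let $\mathbb E'$ denote expectation under $\chi e^{-U'}d\gamma/Z'$. Then, for every $b\ge2$,*

$$Z'\ge e^{-3n},\qquad\mathbb E'|x|^b\le\Big(\frac{40M(n+b)}\lambda\Big)^{b/2},\qquad\frac1{Z'}\int_{r/2\le|x|<r}e^{-U'}d\gamma\le e^{5n-\lambda r^2/(32M)}.$$

*Proof.* We have

$$\int Y\,d\gamma\le n/8,\qquad\int e^{2Y}d\gamma=\det\big(1-\Sigma/(2M)\big)^{-1/2}\le e^{n/2}.$$

Since $\lambda r^2\ge32Mn$, we have $\chi=1$ on $\{Y<n\}$. Markov's inequality gives $Z'\ge\frac78e^{-2n}\ge e^{-3n}$. Therefore

$$\frac1{Z'}\int_{|x|<r}e^{Y-U'}d\gamma\le e^{5n}.$$

This implies the third bound. It also shows that, under $\mathbb E'$, $Y$ is stochastically dominated by $5n$ plus a standard exponential variable. Hence $(\mathbb E'Y^{b/2})^{2/b}\le5n+b/2$, which gives the second bound. ∎

### Proof of Theorem 4

**Step 1: a contraction.** Consider series $P=\sum_{j,l\ge0}P_{jl}(x)\varepsilon^l$, where $P_{jl}$ is a real homogeneous polynomial of degree $j$. Give the term $P_{jl}\varepsilon^l$ the *weight* $j+2l$. Let $\Pi$ keep the terms of weight less than $q$. Define

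$$\|P\|_*=\sum_{j,l}\|P_{jl}\|\,r^j\varepsilon_0^l,\qquad\widehat P=\sum_{j\ge1,\,l}\frac1jP_{jl}\,\varepsilon^l .$$

Euler's identity reads $x\cdot\nabla\widehat P=P-P(0,\varepsilon)$.

Let $W=V-\varepsilon h$. Every term of $W$ has degree at least $1$ and weight at least $3$. By Cauchy's inequality, the homogeneous parts satisfy $\|V_i\|\le M^{i+1}$ and $\|h_i\|\le nM^{i+1}$. So (6) gives

$$\|W\|_*\le\sum_{i,l}i\,\|W_{il}\|\,r^i\varepsilon_0^l\le\frac{r^2}{72M}+\frac{n\varepsilon_0}2\le\frac{r^2}{36M}. \tag{7}$$

For $0\le\tau\le1$, define

$$\mathcal T_\tau P=\varepsilon\Delta_\Sigma\widehat P-\tau\,\Sigma\nabla W\cdot\nabla\widehat P .$$

If $P=\Pi P$, then Lemma 5 and (7) give

$$\|\mathcal T_\tau P\|_*\le\Big(\frac{9M(n+q)\varepsilon_0}{r^2}+\frac{9M}{r^2}\cdot\frac{r^2}{36M}\Big)\|P\|_*=\tfrac12\|P\|_* .$$

We may therefore define

$$P_\tau=\sum_{i\ge0}(\Pi\mathcal T_\tau)^i\,\Pi W,\qquad R_\tau=(1-\Pi)(W+\mathcal T_\tau P_\tau).$$

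Both have norm at most $2\|W\|_*\le1$, and every term of $R_\tau$ has weight at least $q$. Since $P_\tau=W+\mathcal T_\tau P_\tau-R_\tau$, Euler's identity gives

$$W=P_\tau(0,\varepsilon)+\mathcal L_\tau\widehat P_\tau+R_\tau,\qquad\mathcal L_\tau=(x+\tau\Sigma\nabla W)\cdot\nabla-\varepsilon\Delta_\Sigma . \tag{8}$$

All the series converge absolutely for $|x|\le r$ and $|\varepsilon|\le\varepsilon_0$. So (8) holds there as an identity of functions.

**Step 2: the coefficients.** The operator $\mathcal T_\tau$ never lowers weight. Hence $P_\tau(0,\varepsilon)$ starts at order $\varepsilon^2$, and we can define $b_j$ by

$$-\int_0^1P_\tau(0,\varepsilon)\,d\tau=\sum_{1\le j<q/2-1}b_j\,\varepsilon^{j+1}. \tag{9}$$

For the same reason, $b_j$ is the same for all $q>2j+2$, and it involves only the terms of $W$ of weight at most $2j+2$. Step 1 does not involve $\lambda$, so we may apply it with $q=2j+3$. This gives

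$$|b_j|\le\big(36M(n+2j+3)/r^2\big)^{j+1}.$$

**Step 3: integration by parts.** Now set $\varepsilon=1/\lambda$. On $\{|x|<r\}$, (6) gives

$$|\lambda W|\le\frac{\lambda|x|^2}{72M}+\frac n2 . \tag{10}$$

So Lemma 6 applies to $U'=\tau\lambda W$. Write $Z_\tau$ and $\mathbb E_\tau$ for the corresponding normalisation and expectation. By (8),

$$\frac d{d\tau}\log Z_\tau=-\lambda\,\mathbb E_\tau W=-\lambda P_\tau(0,\varepsilon)-\lambda\,\mathbb E_\tau\mathcal L_\tau\widehat P_\tau-\lambda\,\mathbb E_\tau R_\tau . \tag{11}$$

If $\varrho$ is the Lebesgue density of $e^{-\tau\lambda W}d\gamma$, then $\operatorname{div}(\varrho\,\Sigma\nabla u)=-\lambda\varrho\,\mathcal L_\tau u$ for smooth $u$. Hence

$$\lambda\,\mathbb E_\tau\mathcal L_\tau\widehat P_\tau=\frac1{Z_\tau}\int\Sigma\nabla\widehat P_\tau\cdot\nabla\chi\;e^{-\tau\lambda W}d\gamma .$$

By (5), $|\nabla\widehat P_\tau|\le3/r$ on $\{|x|\le r\}$. Lemma 6 therefore bounds this term in absolute value by

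$$12Mr^{-2}e^{5n-\lambda r^2/(32M)}\le Ce^{-c\lambda}.$$

Since $R_\tau$ has norm at most $1$ and weights at least $q$,

$$|R_\tau(x,\varepsilon)|\le\max\big(|x|/r,\sqrt{\varepsilon/\varepsilon_0}\big)^q\qquad(|x|\le r).$$

Lemma 6 then gives $\mathbb E_\tau|R_\tau|\le(C(n+q)/\lambda)^{q/2}$. Finally,

$$0\le1-Z_0\le\gamma(|x|\ge r/2)\le e^{n/2-\lambda r^2/(16M)}.$$

Integrating (11) over $\tau$ and using (9), we obtain

$$\Big|\log Z_1-\sum_{1\le j<q/2-1}b_j\lambda^{-j}\Big|\le\lambda\Big(\frac{C(n+q)}\lambda\Big)^{q/2}.$$

**Step 4: from $\lambda W$ to $U$.** By (6), $M^3r\le1/(72M)$. Take $\eta\le1/(72M^2)$. Then (4) and (10) show that Lemma 6 applies to $U'=(1-\tau)\lambda W+\tau U$ for all $\tau\in[0,1]$.

Along this path, the derivative of $\log Z'$ is at most $\mathbb E'|U-\lambda W|$ in absolute value. By (4) and Lemma 6, this is at most

$$\lambda M^q\Big(\frac{40M(n+q)}\lambda\Big)^{q/2}+40M^2\eta(n+2).$$

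It remains to remove the cutoff. By Lemma 6 with $U'=U$, doing so changes the logarithm by at most $e^{-c\lambda}$, and $Z\ge e^{-3n}$. ∎

## 4. Proof of Theorem 1

**Step 1: normalisation.** By (H1), $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The Schwarz lemma and (H4) give $|\tilde\varphi(y)|\le K|y|^2$ and $|\varphi(y)|\le3K|y|^2$. Put

$$H_0=\nabla_y^2F(0)+\nabla^2\varphi(0),\qquad H=Q+H_0=\frac{a_p}\lambda B^{\mathsf T}G_pB .$$

Applying (H3) along $t=\varphi(y)$ gives $H_0\ge2/K$. Cauchy's inequality gives $H_0\le4K$. Let $J(v)=\det(1-S_p(\Lambda v))$. Substituting $\xi=\Lambda v$ in (2), we get

$$\frac{w(p)}{w_0(p)}=\lambda\Big(\frac\lambda{2\pi}\Big)^{m/2}\sqrt{\det H}\int_\Omega e^{-\lambda(F(v)+Qy\cdot y/2)}\,|J(v)|\,dv. \tag{12}$$

For real $v$, (H2) gives $|J(v)|\le e^{Kn|v|}$. For complex $v$, the bounds on $S_p(\Lambda v)$ hold with $2K$ in place of $K$. Hence

$$g(v)=-\sum_{i\ge1}\frac1i\operatorname{tr}\big(S_p(\Lambda v)^i\big)$$

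is a holomorphic logarithm of $J$ on $\{|v|<1/(4K)\}$, and $|g|\le n$ there.

**Step 2: removing the boundary.** For $x=(y,\zeta)\in\mathbb R^m\times\mathbb R^2$, put

$$\Phi(x)=\big(y,\ \varphi(y)+\tfrac12\zeta\cdot\zeta\big).$$

Define $\tilde\Phi$ in the same way from $\tilde\varphi$. Polar coordinates in $\zeta$ show that $\Phi$ sends Lebesgue measure to $2\pi$ times Lebesgue measure on $\{t\ge\varphi(y)\}$.

Take $M=16K$ and $\Sigma=H^{-1}\oplus\mathrm{Id}_2$. Since $H\ge(1+Q)/K$, we have $\|\Sigma\|\le M$ and $\operatorname{tr}\Sigma\le Kn+2\le Mn$.

Let $F_2(x)=\frac12(H_0y\cdot y+\zeta\cdot\zeta)$. On $\{|x|<1/M\}$, define

$$U=\lambda(F\circ\Phi-F_2)-g\circ\Phi,\qquad V=\tilde F\circ\tilde\Phi-F_2,\qquad h=g\circ\tilde\Phi .$$

On this ball, $|\Phi(x)|$ and $|\tilde\Phi(x)|$ are at most $2|x|<1/(8K)$. Thus $|V|\le M$, $|h|\le n$ and $h(0)=0$. The definition of $H_0$ gives $V=O(|x|^3)$.

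By Cauchy's inequality, on $\{|v|<1/(8K)\}$ the function $\tilde F$ is $2K$-Lipschitz and $g$ is $8Kn$-Lipschitz. Therefore

$$|U-\lambda V+h|\le\lambda\big(K(2|x|)^q+4\eta|x|^2\big)+(2K\lambda+8Kn)\big(K|x|^q+\eta|x|^2\big).$$

Since $n\le\lambda$, this implies (4). So Theorem 4 applies. The contribution to (12) of the set

$$\Omega_0=\Phi(\{|x|<r\})=\{t\ge\varphi(y),\ |y|^2+2(t-\varphi(y))<r^2\}\subset\Omega$$

is exactly $Z=\int_{|x|<r}e^{-U}d\gamma$.

**Step 3: the tail.** The set $\Omega_0$ contains every $v\in\Omega$ with $|v|<r_1:=r^2/(9K)$. Put $\kappa=r_1/(4K)$. If $n/\lambda$ is small, (H3) gives

$$e^{-\lambda F(v)}|J(v)|\le e^{-4\kappa\lambda|v|+Kn|v|}\le e^{-\kappa r_1\lambda}e^{-\kappa\lambda|v|}\qquad\text{on }\Omega\setminus\Omega_0 .$$

Diagonalise $Q$, with eigenvalues $Q_i$, and use $\det H\le\prod_i(Q_i+4K)$. We split the coordinates into two groups, each with its share of the prefactor in (12).

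In the coordinates with $Q_i>1$, integrate the Gaussian factor. They contribute at most

$$\prod_{Q_i>1}(1+4K/Q_i)^{1/2}\le e^{4K\operatorname{tr}(1+Q)^{-1}}\le e^{4Kn}.$$

The remaining coordinates, including $t$, number $l\le2n+1\le\lambda$. In these, integrate $e^{-\kappa\lambda|v|}$, using that $|v|$ is at least $l^{-1/2}$ times the sum of their absolute values. They contribute at most

$$\lambda(5K\lambda)^{(l-1)/2}\Big(\frac{2\sqrt l}{\kappa\lambda}\Big)^l\le\lambda^{1/2}C^n .$$

Since $Z\ge e^{-3n}$, the tail divided by $Z$ is at most $\lambda^{1/2}C^ne^{-\kappa r_1\lambda}\le Ce^{-c\lambda}$. Theorem 4 now gives (3), with $\beta_j=b_j\lambda^{-j}$.

**Step 4: identifying the coefficients.** Suppose $\eta=0$. Replacing $(I,\lambda)$ by $(\mu I,\mu\lambda)$ leaves $\Lambda,F,\varphi,\Sigma,V,h$ unchanged. For the phase $\mu I$ we have therefore proved

$$\log(w/w_0)=\sum_{1\le j<q/2-1}\beta_j\mu^{-j}+O(\mu^{1-q/2}).$$

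Asymptotic coefficients are unique, which identifies $\beta_j$. Below order $q$, the Taylor coefficients of $\tilde F,\tilde\varphi$ are those of $F,\varphi$. The last sentence of Theorem 4 then gives the stated dependence. ∎

## 5. Regularity classes and optimality

### Proof of Corollary 2

We first record a rescaling. For $0<\theta\le1$, replace $(\lambda,B,Q)$ by $(\theta^2\lambda,\theta B,Q)$. With $\Theta v=(\theta y,\theta^2t)$, the new functions are

$$F^\theta(v)=\theta^{-2}F(\Theta v),\qquad\varphi^\theta(y)=\theta^{-2}\varphi(\theta y).$$

Conditions (H1) and (H2) persist. Bounds on derivatives of order $j\ge2$ are multiplied by $\theta^{j-2}$.

If $\|\nabla^2F\|\le K$, then (H3) also persists, with a constant independent of $\theta$. Indeed, on $\Omega\cap\{|v|<1\}$ we have $|F-t|\le K|v|^2/2$ and $|v|^2\le KF$. Hence $|t|+|y|^2\le3K^2F$ there. Now let $\Theta v\in\Omega$.

- If $|\Theta v|<1$, then $F^\theta(v)\ge(|t|+|y|^2)/(3K^2)\ge\min(|v|^2,|v|)/(6K^2)$.
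- If $|\Theta v|\ge1$, then $F^\theta(v)\ge\theta^{-2}|\Theta v|/K\ge|v|/K$.

*(a)* The quadratic Taylor polynomials show that $F^\theta$ and $\varphi^\theta$ are $(4,\omega,C)$-regular. Apply Theorem 1 with $q=4$, for which the sum is empty.

*(b)* Use the Taylor polynomials of degree $q-1$, with $\eta=0$.

*(c)* Take $\theta=q^{1-s}/(2K)$. For $2\le j\le q$ we have $j!\le2q^{j-2}$, so

$$\|\nabla^jf^\theta\|/j!\le\theta^{j-2}K^jj!^{s-1}\le K^22^{s+1-j}.$$

The Taylor polynomial of degree $q-1$ is thus bounded on the complex unit ball by $1+K^22^{s+1}\sum_j2^{-j/2}$. Hence $f^\theta$ is $(q,0,C)$-regular, with $C$ independent of $q$. The $\beta_j$ do not depend on $\theta$, so Theorem 1 gives

$$|\mathcal E_q|\le\lambda\big(C(n+q)q^{2s-2}/\lambda\big)^{q/2}.$$

This is at most $\lambda e^{-q}$ if $c$ is small. ∎

### Proof of Proposition 3

Take $A=\{t\ge0\}\subset\mathbb R^m\times\mathbb R$, with $m=d-1$, $D=\{0\}$, $\Lambda=\mathrm{Id}$ and $Q=0$. For nondecreasing $\psi\ge0$, compare

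$$I_0=\lambda\big(t+|y|^2/2\big)\qquad\text{and}\qquad I_1=I_0+\lambda\psi(|y|).$$

Both satisfy (H1)–(H3) with $K=4$. The ratio of the integrals is $\mathbb Ee^{-\lambda\psi(|X|/\sqrt\lambda)}$, where $X\sim\mathcal N(0,\mathrm{Id}_m)$.

The Paley–Zygmund inequality gives $\mathbb P(|X|^2\ge m/2)\ge1/12$. So with $u=\sqrt{m/(2\lambda)}$, the ratio is at most

$$1-\tfrac1{12}\big(1-e^{-\lambda\psi(u)}\big). \tag{13}$$

This is below $19/20$ whenever $\lambda\psi(u)\ge1$.

Fix a smooth nondecreasing function $\psi_0$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. As $\psi_0(|y|)$ is a smooth function of $|y|^2$, constant for $|y|\ge1$, each of its derivatives is bounded independently of $m$.

*Case 1.* Take $\psi(x)=u^q\psi_0(x/u)$. Since $u\le1$, the derivatives of $\psi(|y|)$ up to order $q$ are bounded by $C_q$. Apply (13).

*Case 2.* Take $\psi(x)=\exp(-x^{-\alpha})$, with $\alpha=1/(s-1)$. For real $y\ne0$ and complex $z$ with $|z-y|\le c_s|y|$, we have $\operatorname{Re}\,(z\cdot z)^{-\alpha/2}\ge|y|^{-\alpha}/2$. Cauchy's inequality on polydiscs gives

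$$\|\nabla^j[\psi(|y|)]\|\le\big(j/(c_s|y|)\big)^je^{-|y|^{-\alpha}/2}\le C^jj!^s.$$

The assumption on $d$ says that $u\ge(\log\lambda)^{1-s}$, so $\lambda\psi(u)\ge1$.

*Case 3.* Take $\psi(x)=\psi_0(x/2)$, which vanishes on $[0,1]$. One minus the ratio is at least $(1-e^{-\lambda})\,\mathbb P(|X_1|\ge2\sqrt\lambda)\ge e^{-C\lambda}$. If $m\ge8\lambda$, then $\psi(u)=1$ and (13) applies.

*The coefficients.* The choice $\psi(x)=x^{2j+2}$ satisfies (H4) with $K=4$ and $\eta=0$, for every $q$. It gives

$$\beta_j=-\lambda^{-j}\,\mathbb E|X|^{2j+2}=-\lambda^{-j}\,m(m+2)\cdots(m+2j).$$

The product is at least $\max\{m^{j+1},(j+1)!\}\ge((d+j)/(2e))^{j+1}$. ∎

## 6. Consequences

### 6.1. Barbe's setting

Barbe phrases his conditions in coordinates built from the gradient flow of $I$. Ours bound $I$, $\partial A$ and $D$ directly, and neither list formally implies the other. Corollary 2(a) covers his two general applications as follows, using the basic choice with $\rho$ small and fixed.

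*Homothetic sets* [B, Theorem 7.1]. After scaling, $A$ is a fixed closed set and the phase is $\mu I$, with $I$ convex and coercive and $\mu\to\infty$. Suppose the minimum set $D$ is a compact dominating manifold without boundary. Compactness and the linear growth of $I$ give (H1)–(H3) uniformly in $p$. The second derivatives are equicontinuous. Letting $\mu\to\infty$ and then $\theta\to0$ gives (1).

*Translates of a compact convex $C^2$ body with positive curvature* [B, Theorem 6.1]. Let $I$ be convex and $C^2$, with $|\nabla I|\to\infty$ and $\|\nabla^2I\|/|\nabla I|\to0$ at infinity. Let $D$ be the minimiser of $I$ on the translate. Convexity gives $F\ge t\ge c|v|^2$ on $\Omega$. On the unit ball, $\nabla^2F\to0$ uniformly and $\nabla^2\varphi$ is equicontinuous. So (1) holds, without Barbe's growth condition (6.3).

### 6.2. Gaussian chaos in proportional dimension

The next result makes the fixed-dimensional tail expansions of [B, HKP] uniform in the dimension, for polynomial chaos.

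**Corollary 7.** *Let $P$ be a homogeneous polynomial of degree $\ell$ on $\mathbb R^d$, with $|P|\le K$ on the unit sphere. Suppose its maximum on the sphere is $1$, attained on a compact $k$-dimensional $C^2$ manifold $D$ without boundary and of reach at least $1/K$. Suppose also that $P(u)\le1-\operatorname{dist}(u,D)^2/K$ on the sphere.*

*There are $c,C>0$, depending only on $K$ and $\ell$, such that for $X\sim\mathcal N(0,\mathrm{Id}_d)$ and all $T\ge C\sqrt d$,*

$$\mathbb P\big(P(X)\ge T^\ell\big)=e^{\mathcal E}\,\frac{T^{k-1}e^{-T^2/2}}{(2\pi)^{(k+1)/2}}\int_D\frac{\exp\big(\sum_{1\le j\le cT^2}\alpha_j(p)T^{-2j}\big)}{\det\big((1-\ell^{-1}\nabla^2P(p))|_{E_p}\big)^{1/2}}\,dp,$$

*where $|\mathcal E|\le e^{-cT^2}$ and the $\alpha_j$ do not depend on $T$.*

Since $|X|$ is typically about $\sqrt d$, the event need only lie a constant multiple of the typical radius from the origin.

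*Proof.* The probability is $(T^2/2\pi)^{d/2}\int_Ae^{-I}$, with $A=\{P\ge1\}$ and $I=T^2|x|^2/2$. For $p\in D$ we have $\nabla P(p)=\ell p$. Hence $\nu_p=p$, $a_p=T^2$ and $\mathrm{II}_p=-\ell^{-1}\nabla^2P(p)$.

Use a nearest-point map and the basic choice, with $\rho<1/K$. Then $\lambda=\rho T^2$ and $F=t+\rho|v|^2/2$. The reach bound gives (H2). It also shows that $p$ is the unique nearest point to $p+\xi$ for $\xi\in N_p$ with $|\xi|<\rho$ [F, §4].

By polarisation, for $\xi$ in the complexification of $E_p$ and $\sigma\in\mathbb C$, both of norm at most $1$,

$$|P(p+\xi+\sigma p)-1-\ell\sigma|\le C(|\xi|^2+|\sigma|^2).$$

Take $\rho$ small. For each $|\xi|<\rho$, Rouché's theorem gives exactly one root $\sigma$ of $P(p+\xi+\sigma p)=1$ with $|\sigma|<\rho$. It is simple, holomorphic in $\xi$, and real for real $\xi$. This gives (H1), and (H4) for every $q$ with $\eta=0$.

Let $x=Ru\in A$ with $|u|=1$. Then $R\ge1$ and $\operatorname{dist}(u,D)^2\le K(1-R^{-\ell})\le K\ell(R-1)$. Hence $\operatorname{dist}(x,D)^2\le2K\ell(R^2-1)$. So $F\ge\rho|v|^2/(4K\ell)$ on $\Omega$, which gives (H3). Apply Theorem 1 with $q=2\lfloor cT^2\rfloor+3$. ∎

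For example, split $x$ into any number of blocks $x^{(i)}$ of equal size. Then $P(x)=\sum_i|x^{(i)}|^4$ satisfies the hypotheses with $K=2$.

### 6.3. A dimension-free form of Breitung's formula

**Corollary 8.** *Let $X_0\sim\mathcal N(0,1)$ and $X\sim\mathcal N(0,\Gamma)$ be independent, with $0<\Gamma\le\mathrm{Id}_m$. Let $\varphi:\mathbb R^m\to\mathbb R$ be Borel, with $\varphi(0)=0$ and $\varphi(y)\ge-(\frac12-\frac1K)|y|^2$. Suppose its restriction to the unit ball extends holomorphically to the complex unit ball, with modulus at most $K$. Then, for $T^2\ge C(1+\operatorname{tr}\Gamma)$,*

$$\mathbb P\big(X_0\ge T+T\varphi(X/T)\big)=\frac{e^{-T^2/2}\exp\big(\sum_{1\le j\le cT^2}\alpha_jT^{-2j}+\mathcal E\big)}{T\sqrt{2\pi\det(1+\Gamma\nabla^2\varphi(0))}},\qquad|\mathcal E|\le e^{-cT^2}.$$

*The $\alpha_j$ do not depend on $T$, and $c,C$ depend only on $K$.*

The leading factor is Breitung's [Br]. There is no restriction on the dimension $m$.

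*Proof.* The probability is $(T^2/2\pi)^{(m+1)/2}\int_Ae^{-I}$, with

$$A=\{(z,z_0):z_0\ge1+\varphi(\Gamma^{1/2}z)\},\qquad I=\tfrac12T^2(|z|^2+z_0^2).$$

The lower bound on $\varphi$ forces $\nabla\varphi(0)=0$. Take $D=\{(0,1)\}$, $\lambda=T^2$, $B=\Gamma^{-1/2}$, $Q=\Gamma^{-1}-1$ and $n=1+\operatorname{tr}\Gamma$.

Then $F=t+|v|^2/2$, which is at least $t^2/2+|y|^2/K$ on $\Omega=\{t\ge\varphi(y)\}$. So (H1)–(H4) hold for every $q$, with $\eta=0$ and constant $\max(K,2)$. Apply Theorem 1 with $q=2\lfloor cT^2\rfloor+3$. ∎
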